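\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{nosep,label=(\alph*)}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\ch}{ch}
\newcommand{\kS}{\mathfrak{S}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}

\title{Virtual degrees of symmetric groups: optimal constants and the extremality of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

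\begin{abstract}
Teyssier and Thévenin showed that the virtual degree and the dimension of a Young diagram of size $n$ satisfy $D(\lambda)\le d_\lambda^{1+C/\ln n}$, with $C=e^{65}$. We find the best constant: it is $3.72445\ldots$, and the only non-trivial case of equality is the $8\times 8$ square. We also prove their conjecture that the best asymptotic constant is $4\ln 2$, with an error term of the exact order. Both results follow from an extremal property of squares. Along the way we maximize $D(\lambda)/d_\lambda$ exactly for every $n$.
\end{abstract}

\renewcommand\abstractname{Résumé}
\begin{abstract}
Nous déterminons la meilleure constante dans l'inégalité de Teyssier et Thévenin entre degré virtuel et dimension, et démontrons leur conjecture selon laquelle la constante asymptotique optimale est $4\ln 2$.
\end{abstract}

\renewcommand\abstractname{Resumo}
\begin{abstract}
Ni trovas la plej bonan konstanton en la malegalaĵo de Teyssier kaj Thévenin inter virtuala grado kaj dimensio, kaj pruvas ilian konjekton, ke la optimuma asimptota konstanto estas $4\ln 2$.
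\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Since the analysis of random transpositions by Diaconis and Shahshahani \cite{DS}, many questions about products of random permutations have been reduced to estimates on the irreducible characters $\ch^\lambda$ of the symmetric group $\kS_n$. The most convenient estimates bound $|\ch^\lambda(\sigma)|$ by a power of the dimension $d_\lambda$. Bounds of this form are due to Roichman \cite{Roi}, Müller and Schlage-Puchta \cite{MSP}, Larsen and Shalev \cite{LS}, and Lifshitz and Marmor \cite{LM}.

The method of Larsen and Shalev has two steps. Characters are first bounded in terms of the \emph{virtual degree}, which is then compared with the dimension. Teyssier and Thévenin \cite{TT} found the order of magnitude of the loss in the second step, and used it to decide which fixed-point free conjugacy classes mix in two steps. Their comparison is also an ingredient in the work of Olesker-Taylor, Teyssier and Thévenin \cite{OTT} on permutations with many fixed points. Character bounds have kept improving, see for instance \cite{Tey}, but to our knowledge \cite{TT} still contains the best bound on virtual degrees. In this paper we obtain the optimal form of that bound.

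\subsection{The Larsen--Shalev and Teyssier--Thévenin bounds}

Let $\lambda\vdash n$ be a Young diagram with $\delta$ boxes on its diagonal, and let $a_i=\lambda_i-i$ and $b_i=\lambda_i'-i$, for $1\le i\le\delta$, be its Frobenius coordinates. Its virtual degree is
\begin{equation}
D(\lambda)=\frac{(n-1)!}{\prod_{i=1}^{\delta}a_i!\,b_i!}.
\end{equation}
For $\sigma\in\kS_n$, let $\Sigma_k$ be the number of points in cycles of length at most $k$. Define $\gamma_1,\gamma_2,\ldots$ by $n^{\gamma_1+\dots+\gamma_k}=\max(\Sigma_k,1)$, and set $E(\sigma)=\sum_k\gamma_k/k$.

\begin{theorem}[{\cite{LS}, as stated in \cite[Theorem 1.1]{TT}}]\label{thm:LS}
If $n\ge2$, $\lambda\vdash n$ and $\sigma\in\kS_n$, then $|\ch^\lambda(\sigma)|\le D(\lambda)^{E(\sigma)}$.
\end{theorem}

Larsen and Shalev proved that $D(\lambda)\le d_\lambda^{1+o(1)}$. This was made quantitative as follows.

\begin{theorem}[{\cite[Theorem 1.5]{TT}}]\label{thm:TT}
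For some absolute constant $C$, the inequality $D(\lambda)\le d_\lambda^{1+C/\ln n}$ holds whenever $n\ge2$ and $\lambda\vdash n$.
\end{theorem}

The proof in \cite{TT} gives $C=e^{65}$. The same paper computes the exponent asymptotically for the squares $[p^p]$, and predicts that no diagram does worse.

\begin{conjecture}[{\cite[Section 4.3]{TT}}]\label{conj}
Uniformly in $\lambda\vdash n$, one has $D(\lambda)\le d_\lambda^{1+(4\ln2+o(1))/\ln n}$ as $n\to\infty$, and $4\ln 2$ cannot be lowered.
\end{conjecture}

\subsection{Main results}

Our first result gives the best constant in Theorem \ref{thm:TT}. Set
\begin{equation}
C_*=\ln(64)\,\frac{\ln\left(D([8^8])/d_{[8^8]}\right)}{\ln d_{[8^8]}}=3.72445\ldots
\end{equation}

\begin{theorem}\label{thm:best}
For every $n\ge2$ and $\lambda\vdash n$,
\begin{equation}
D(\lambda)\le d_\lambda^{1+C_*/\ln n}.
\end{equation}
Equality holds if and only if $\lambda$ is $[n]$, $[1^n]$ or $[8^8]$.
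\end{theorem}

The second result proves Conjecture \ref{conj} in a non-asymptotic form. For $n\ge3$, let $\theta_n$ be the smallest number such that $D(\lambda)\le d_\lambda^{1+\theta_n}$ for all $\lambda\vdash n$. Throughout the paper, $\kappa=4\ln2-1$.

\begin{theorem}\label{thm:asympt}
For every $n\ge6$ and $\lambda\vdash n$,
\begin{equation}\label{eq:asympt}
D(\lambda)\le d_\lambda^{1+\frac{4\ln2}{\ln n-\kappa}}.
\end{equation}
Moreover, as $n\to\infty$ through all integers,
\begin{equation}\label{eq:theta}
\theta_n=\frac{4\ln 2}{\ln n-\kappa}\left(1-\Theta\left(n^{-1/2}\right)\right).
\end{equation}
\end{theorem}

In particular \eqref{eq:theta} gives the expansion of $\theta_n$ to all orders in $1/\ln n$. With Theorem \ref{thm:LS}, we get a version of \cite[Theorem 1.6]{TT} with small explicit constants.

\begin{corollary}\label{cor:char}
For every $n\ge6$, $\lambda\vdash n$ and $\sigma\in\kS_n$,
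\begin{equation}
|\ch^\lambda(\sigma)|\le d_\lambda^{(1+t_n)E(\sigma)},\qquad\text{where } t_n=\min\left(\frac{C_*}{\ln n},\frac{4\ln2}{\ln n-\kappa}\right).
\end{equation}
\end{corollary}

Both theorems come from a comparison of arbitrary diagrams with squares. Write
\begin{equation}
X(\lambda)=\ln\frac{D(\lambda)}{d_\lambda},\qquad Y(\lambda)=\ln d_\lambda,\qquad X_p=X([p^p]),\qquad Y_p=Y([p^p]).
\end{equation}
Let $\oX$ and $\oY$ be the functions that equal $X_p$ and $Y_p$ at $p^2$ and are affine between consecutive perfect squares. For $n\ge4$, set $L(n)=\oY(n)/\oX(n)$.

\begin{theorem}\label{thm:squares}
For every $n\ge7$ and $\lambda\vdash n$,
\begin{equation}
D(\lambda)\le d_\lambda^{1+1/L(n)},
\end{equation}
with equality if and only if $\lambda$ is a row, a column or a square. In particular $\theta_{p^2}=X_p/Y_p$ for every $p\ge3$.
\end{theorem}

The proof uses the exact maximum of $D(\lambda)/d_\lambda$. For $1\le\delta\le\sqrt n$, let $T_{n,\delta}$ be the diagram of size $n$ with $\delta$ rows whose lengths differ by at most one, and let $T_n=T_{n,\lfloor\sqrt n\rfloor}$.

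\begin{theorem}\label{thm:ratio}
For every $n\ge1$ and $\lambda\vdash n$,
\begin{equation}
\frac{D(\lambda)}{d_\lambda}\le\frac{D(T_n)}{d_{T_n}}.
\end{equation}
\end{theorem}

\begin{remark}
When $n$ is not a perfect square we do not identify the diagram attaining $\theta_n$. It need not be $T_n$: the exponent $X/Y$ is $\ln60/\ln42$ for $[5,5]$ and only $\ln144/\ln210$ for $T_{10}=[4,3,3]$. Also, our optimality statements concern virtual degrees, and we make none for Corollary \ref{cor:char}.
\end{remark}

\subsection{Structure of the paper}

Section \ref{s:prelim} fixes notation and recalls classical formulas. In Section \ref{s:ratio} we study the ratio $D(\lambda)/d_\lambda$ and prove Theorem \ref{thm:ratio}. Section \ref{s:squares} contains the estimates on squares. Those with $p\ge10$ are proved analytically, and the others are read from one short table. In Section \ref{s:main} we prove Theorem \ref{thm:squares} by removing columns one at a time, and we deduce Theorems \ref{thm:best} and \ref{thm:asympt}.

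\section{Preliminaries}\label{s:prelim}

\subsection{Hook products and Frobenius coordinates}

The box $(i,j)$ lies in row $i$ and column $j$, and its hook length in $\lambda$ is $\lambda_i-j+\lambda_j'-i+1$. Let $H(\lambda)$ be the product of all hook lengths, so that $d_\lambda=n!/H(\lambda)$ by the hook length formula \cite{FRT}. Set
\begin{equation}
K(\lambda)=\prod_i a_i!\,b_i!=\prod_{(i,j)\in\lambda,\ i\ne j}|i-j|,\qquad R(\lambda)=\frac{H(\lambda)}{K(\lambda)}=\frac{nD(\lambda)}{d_\lambda}.
\end{equation}
These quantities are invariant under conjugation.

Giambelli's formula \cite[I.3, Example 9]{Mac} gives $d_\lambda/n!=\det\big(1/((a_i+b_j+1)a_i!\,b_j!)\big)$. Evaluating this Cauchy determinant yields the classical identity of Frobenius,
\begin{equation}\label{eq:frob}
R(\lambda)=\frac{\prod_{i,j}(a_i+b_j+1)}{V(a)V(b)},\qquad\text{where }V(a)=\prod_{i<j}(a_i-a_j).
\end{equation}
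Any two strictly decreasing sequences $a,b$ of $\delta$ non-negative integers are the coordinates of a diagram, of size $\sum_i(a_i+b_i+1)$. For hooks, that is for $\delta=1$, we get $D(\lambda)=d_\lambda$.

The hook lengths in the first row and column of $[(p+1)^{p+1}]$ have product $(2p+1)((2p)!/p!)^2$. Therefore $X_1=Y_1=0$ and
\begin{equation}\label{eq:rec}
\frac{R([(p+1)^{p+1}])}{R([p^p])}=(2p+1)\binom{2p}{p}^2,\qquad
\frac{d_{[(p+1)^{p+1}]}}{d_{[p^p]}}=\frac{((p+1)^2)!\;p!^2}{(p^2)!\,(2p+1)\,(2p)!^2}.
\end{equation}

\subsection{Some elementary results}

We use Stirling's formula in the form $\Gamma(t)=\sqrt{2\pi/t}\,(t/e)^te^{\rho(t)}$, where $\rho$ is decreasing and $0<\rho(t)<1/(12t)$. We also use Wallis' inequalities
\begin{equation}\label{eq:wallis}
\frac{16^p}{\pi(p+1/2)}\le\binom{2p}{p}^2\le\frac{16^p}{\pi p}\qquad(p\ge1).
\end{equation}
For a sequence $u$, write $\nabla^2u(i)=u(i+1)-2u(i)+u(i-1)$.

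\begin{lemma}\label{lem:cesaro}
Let $U(k)=\frac1k\sum_{i=1}^ku(i)$, and let $h\ge2$. If $\nabla^2u(i)\le c$ for $2\le i\le h$, then $\nabla^2U(h)\le c/3$.
\end{lemma}
\begin{proof}
We have
\[
\nabla^2U(h)=\sum_{i=2}^h\frac{i(i-1)}{(h-1)h(h+1)}\nabla^2u(i).
\]
Indeed, on both sides the coefficient of $u(i)$ is $\frac{2}{(h-1)h(h+1)}$ for $i<h$, $-\frac{h+2}{h(h+1)}$ for $i=h$, and $\frac1{h+1}$ for $i=h+1$. The weights in the sum add up to $1/3$.
\end{proof}

\section{The ratio of virtual degree to dimension}\label{s:ratio}

We prove here two bounds on $D(\lambda)/d_\lambda$. The first is suited to diagrams with a long first row, and the second is Theorem \ref{thm:ratio}.

\subsection{Slicing off the last column}

Teyssier and Thévenin \cite{TT} slice off the first row or the external hook of a diagram. We slice off its last column, which loses nothing for rectangles. The bound on $H$ below is a one-column form of the inequality $H(\lambda)\le\prod_{(i,j)\in\lambda}(i+j-1)$ of Morales, Pak and Panova \cite[Proposition 12.1]{MPP} and of Swanson \cite{Swa}; see also \cite{PPS}.

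\begin{lemma}\label{lem:column}
Let $\lambda\vdash n$ have $j$ columns, the last one of height $h<j$. Let $\mu\vdash m=n-h$ be obtained by deleting that column. Then
\begin{equation}
\frac{d_\lambda}{d_\mu}\ge\prod_{i=1}^h\frac{m+i}{j+i-1}\qquad\text{and}\qquad\frac{R(\lambda)}{R(\mu)}\le\prod_{i=1}^h\frac{j+i-1}{j-i}.
\end{equation}
\end{lemma}
\begin{proof}
The last column contributes $h!$ to $H(\lambda)$. In a column $c<j$, the first $h$ hook lengths are consecutive integers, the largest being $j-c+\lambda_c'$, and each of them drops by one in $\mu$. The other hook lengths are unchanged. Since $\lambda_c'\ge h$,
\[
\frac{H(\lambda)}{H(\mu)}=h!\prod_{c=1}^{j-1}\frac{j-c+\lambda_c'}{j-c+\lambda_c'-h}\le h!\prod_{c=1}^{j-1}\frac{j-c+h}{j-c}=\prod_{i=1}^h(j+i-1).
\]
Both claims follow, as $K(\lambda)/K(\mu)=\prod_{i=1}^h(j-i)$.
\end{proof}

\begin{proposition}\label{prop:level}
For every $\lambda\vdash n$ we have $D(\lambda)\le4^{n-\lambda_1}d_\lambda$.
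\end{proposition}
\begin{proof}
We show by induction that $R(\lambda)\le\lambda_14^{n-\lambda_1}$. By \eqref{eq:wallis}, the first ratio in \eqref{eq:rec} is at most $16^p$. Thus $R([p^p])\le4^{p^2-p}$, which settles squares. Next, for $1\le h<j$,
\[
\prod_{i=2}^h\frac{j+i-1}{j-i}\le\prod_{i=2}^h\frac{h+i}{h+1-i}=\binom{2h}{h-1}\le4^{h-1}.
\]
The last inequality is an equality for $h=1$, and consecutive binomial coefficients have ratio $\frac{(2h+2)(2h+1)}{h(h+2)}\le4$.

Let $\lambda$ be a non-square diagram with diagonal length $\delta$. If $\lambda_1>\delta$, Lemma \ref{lem:column} applies and gives $R(\lambda)\le\frac{\lambda_1}{\mu_1}4^{h-1}R(\mu)$, where $n-\lambda_1=m-\mu_1+h-1$. Otherwise $\lambda_1'>\delta$ and the lemma applies to $\lambda'$. Deleting the last row, of length $h$, then gives $R(\lambda)\le2\cdot4^{h-1}R(\mu)$ with $\mu_1=\lambda_1$. In both cases the bound for $\mu$ implies the bound for $\lambda$.
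\end{proof}

\subsection{Proof of Theorem \ref{thm:ratio}}

Call a decreasing sequence of $\delta$ non-negative integers \emph{packed} if its set of values is $\{A,\ldots,A+\delta\}\setminus\{A+u\}$ for some $A\ge0$ and $0\le u\le\delta$. Its Vandermonde product is then $V_0\binom\delta u$, where $V_0=\prod_{i<\delta}i!$.

\begin{proposition}\label{prop:durfee}
If $\lambda\vdash n$ has diagonal length $\delta$, then $R(\lambda)\le R(T_{n,\delta})$.
\end{proposition}
\begin{proof}
We transform $\lambda$ in three steps. Each preserves $n$ and $\delta$, and none decreases \eqref{eq:frob}.

\emph{Step 1.} Write $a_i=\nu_i+\delta-i$, where $\nu$ is a partition with at most $\delta$ parts. Let $\tilde\nu=[(A+1)^k,A^{\delta-k}]$ have the same size as $\nu$, and let $\tilde a_i=\tilde\nu_i+\delta-i$, which is a packed sequence. Since $\nu$ dominates $\tilde\nu$, the sequence $a$ majorizes $\tilde a$. By Karamata's inequality, $\prod_i(a_i+b_j+1)\le\prod_i(\tilde a_i+b_j+1)$ for each $j$.

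By Weyl's dimension formula, $V(a)/V_0$ is the number of semistandard tableaux of shape $\nu$ with entries at most $\delta$. Because $\nu$ dominates $\tilde\nu$, each of the $\binom\delta k$ rearrangements of $\tilde\nu$ is the weight of such a tableau. Hence $V(a)\ge V_0\binom\delta k=V(\tilde a)$. We may thus replace $a$ by $\tilde a$, and then do the same with $b$.

\emph{Step 2.} Now $a$ and $b$ are packed, with parameters $(A,u)$ and $(B,v)$. Set $c=A+B+1$ and $P(u)=\binom\delta u\prod_{t=0}^\delta(c+u+t)$. Formula \eqref{eq:frob} becomes
\[
R=\frac{\prod_{s,t=0}^\delta(c+s+t)}{V_0^2}\cdot\frac{c+u+v}{P(u)P(v)}.
\]
Keep $A$, $B$ and $u+v$ fixed, which fixes the size. As $P$ is log-concave, $R$ is a log-convex function of $u$. It is therefore largest when $u$ or $v$ belongs to $\{0,\delta\}$. After conjugating if needed, we may assume that $b$ consists of consecutive integers and that $a$ is packed.

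\emph{Step 3.} Add $b_\delta$ to every $a_i$ and subtract it from every $b_i$. This leaves \eqref{eq:frob} unchanged. The new diagram has exactly $\delta$ rows and packed coordinates $a$, so it is $T_{n,\delta}$.
\end{proof}

Let $n>\delta^2$, and write $n=\delta(j-1)+k$ with $1\le k\le\delta$. Then $T_{n,\delta}$ is obtained from $T_{n-1,\delta}$ by adding the box $(k,j)$. This raises $a_k$ from $j-k-1$ to $j-k$, while $b=(\delta-1,\ldots,0)$. By \eqref{eq:frob},
\begin{equation}\label{eq:step}
\frac{R(T_{n,\delta})}{R(T_{n-1,\delta})}=\frac{k}{\delta+1-k}\cdot\frac{j+\delta-k}{j-k}.
\end{equation}
The right-hand side increases with $k$.

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
By Proposition \ref{prop:durfee}, it suffices to find, whenever $n\ge(\delta+1)^2$, a diagram $\lambda\vdash n$ of diagonal length $\delta+1$ with $R(\lambda)>R(T_{n,\delta})$.

With $j$ as above we have $j\ge\delta+3$, and the coordinates of $T_{n-1,\delta}$ satisfy $2\le a_i\le j-i$ and $b_i=\delta-i$. Let $\lambda$ have coordinates $(a_1-1,\ldots,a_\delta-1,0)$ and $(b_1+1,\ldots,b_\delta+1,0)$. It has size $n$, and by \eqref{eq:frob}
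\[
\frac{R(\lambda)}{R(T_{n-1,\delta})}=(\delta+1)\prod_{i=1}^\delta\frac{a_i}{a_i-1}\ge\frac{(\delta+1)(j-1)}{j-\delta-1}>\frac{\delta j}{j-\delta}.
\]
The last fraction is the largest value of \eqref{eq:step}, so $R(\lambda)>R(T_{n,\delta})$.
\end{proof}

\section{Square-shaped diagrams}\label{s:squares}

The goal of this section is Proposition \ref{prop:key}, which compares the addition of a column with the growth from one square to the next.

\subsection{Definitions and first values}

For $p\ge1$, the slopes of $\oX$ and $\oY$ on $[p^2,(p+1)^2]$ are
\[
x_p=\frac{X_{p+1}-X_p}{2p+1},\qquad y_p=\frac{Y_{p+1}-Y_p}{2p+1}.
\]
For $p\ge2$, set
\[
L_p=L(p^2)=\frac{Y_p}{X_p},\qquad C_p=\frac{2\ln p}{L_p},\qquad z_p=y_p-L_px_p.
\]
Thus $C_*=C_8$. For $2\le h\le p$, set
\begin{equation}
\xi_p(h)=\frac1h\sum_{i=2}^h\ln\frac{p+i}{p+1-i},\qquad\eta_p(h)=\frac1h\sum_{i=1}^h\ln\frac{hp+i}{p+i}.
\end{equation}
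These are the increments of $X$ and $Y$, per box, from $[p^h]$ to $[(p+1)^h]$. Finally, for $p\ge3$ and $h\in\{2,p\}$, set
\[
\ell_p(h)=\frac{y_p-\eta_p(h)}{x_p-\xi_p(h)}.
\]
We check in Lemma \ref{lem:endpoints} that these denominators are positive. Table \ref{tab} is obtained by evaluating \eqref{eq:rec} and the definitions above. Every comparison drawn from it holds with a margin larger than the rounding errors.

\begin{table}[ht]
\centering\small
\begin{tabular}{r|rr|cc|cc|ccc}
$p$&$X_p$&$Y_p$&$x_p$&$y_p$&$L_p$&$C_p$&$p^2z_p/X_p$&$\ell_p(2)$&$\ell_p(p)$\\\hline
2&1.0986&0.6931&0.8764&0.6089&0.6309&2.1972&0.204&&\\
3&5.4806&3.7377&1.0517&0.9070&0.6820&3.2218&0.312&0.661&0.723\\
4&12.8426&10.0868&1.1387&1.1424&0.7854&3.5301&0.309&0.749&0.628\\
5&23.0906&20.3682&1.1902&1.3349&0.8821&3.6491&0.309&0.837&0.558\\
6&36.1827&35.0526&1.2242&1.4973&0.9688&3.6991&0.310&0.918&0.507\\
7&52.0968&54.5178&1.2482&1.6375&1.0465&3.7190&0.312&0.990&0.468\\
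8&70.8195&79.0800&1.2661&1.7607&1.1166&3.7245&0.314&1.056&0.437\\
9&92.3425&109.0117&1.2799&1.8705&1.1805&3.7225&0.315&1.116&0.413\\
10&116.6598&144.5518&&&1.2391&3.7166&&&
\end{tabular}
\caption{Small squares. Entries are rounded to the last digit shown.}\label{tab}
\end{table}

\subsection{Growth of squares}

\begin{lemma}\label{lem:slopes}
Let $p\ge1$ and $q=p+1/2$. Then
\begin{gather}
\ln4-\frac{\ln(2\pi)+2\ln(1+1/p)}{2p+1}\le x_p\le\ln4-\frac{\ln(2\pi)}{2p+1},\label{eq:x}\\
\ln\frac{eq}{4}+\frac1{8q^2}\le y_p\le\ln\frac{eq}4+\frac{3}{4q^2}.\label{eq:y}
\end{gather}
In particular $x_p\ge\ln4-1/p>1.28$ for $p\ge10$.
\end{lemma}
\begin{proof}
By \eqref{eq:wallis}, $(2p+1)\binom{2p}p^2$ is $4^{2p+1}/(2\pi)$ times a number in $[1,1+\frac1{2p}]$. Together with \eqref{eq:rec} and $X_p=\ln R([p^p])-2\ln p$, this gives \eqref{eq:x}. The last assertion follows since $p\ln(2\pi)+2\le2p+1$ for $p\ge10$.

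From $(2p)!/p!=4^p\Gamma(q)/\sqrt\pi$ we get $(2p+1)((2p)!/p!)^2=(4q/e)^{2q}e^{2\rho(q)}$. Hence
\[
y_p=\frac1{2p+1}\sum_{k=-p}^p\ln\left(q^2+\tfrac34+k\right)-\ln\frac{4q}e-\frac{\rho(q)}q.
\]
Pair $k$ with $-k$, and note that $(q^2+\frac14)^2\le(q^2+\frac34)^2-k^2\le(q^2+\frac34)^2$. The average therefore lies between $\ln(q^2+\frac14)$ and $\ln(q^2+\frac34)$. This proves \eqref{eq:y}, because $\ln(1+\frac1{4q^2})\ge\frac{9}{40q^2}$ for $q\ge\frac32$, and $\frac9{40}-\frac1{12}>\frac18$.
\end{proof}

Let $\phi(t)=t^2(\ln t-\kappa/2)$, so that $\phi'(t)=2t\ln(et/4)$.

\begin{lemma}\label{lem:XY}
For $p\ge2$ we have $X_p\le p^2\ln4-p\ln(2\pi)$ and $Y_p\ge\phi(p)$. For $p\ge10$,
\begin{equation}\label{eq:XY10}
X_p\le p^2\ln4-p\ln(2\pi)-3.59,\qquad Y_p\ge\phi(p)+2.92.
\end{equation}
Moreover $X_p=p^2\ln4+O(p)$ and $Y_p=\phi(p)+O(\ln p)$.
\end{lemma}
\begin{proof}
By \eqref{eq:x}, the sequence $X_p-p^2\ln4+p\ln(2\pi)$ is non-increasing and is $O(p)$. It is negative at $p=2$ and equals $-3.590\ldots$ at $p=10$.

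Let $q=p+1/2$. The convexity of $\phi'$, and Jensen's inequality for the probability density $t/q$ on $[p,p+1]$, give respectively
\[
\ln\frac{eq}4\le\frac{\phi(p+1)-\phi(p)}{2q}\le\ln\left(\frac e4\Big(q+\frac1{12q}\Big)\right)\le\ln\frac{eq}4+\frac1{12q^2}.
\]
By \eqref{eq:y}, the increments of $Y_p-\phi(p)$ are positive and $O(1/p)$. This sequence is positive at $p=1$ and equals $2.922\ldots$ at $p=10$.
\end{proof}

\begin{lemma}\label{lem:Cp}
For every $p\ge2$ with $p\ne8$ we have $C_p<3.724<C_8$.
\end{lemma}
\begin{proof}
For $p\le9$, see Table \ref{tab}. For $p\ge10$, \eqref{eq:XY10} gives $3.724\,Y_p-2X_p\ln p\ge f(p)$, where
\[
f(t)=0.9514\,t^2\ln t-3.3006\,t^2+3.675\,t\ln t+7.18\ln t+10.87.
\]
We have $f(10)>1$ and $f'(10)>0.1$. For $t\ge10$,
\[
f''(t)=1.9028\ln t-3.747+3.675/t-7.18/t^2>0.
\]
Hence $f(p)>0$, that is, $C_p<3.724$.
\end{proof}

\begin{lemma}\label{lem:Xbar}
For $p\ge2$ we have
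\begin{equation}\label{eq:gap}
x_p-\xi_p(p)\ge\frac{\ln(p/2)}{2p}.
\end{equation}
Consequently $X(\lambda)\le\oX(n)$ for every $n\ge4$ and $\lambda\vdash n$.
\end{lemma}
\begin{proof}
By \eqref{eq:wallis},
\[
p\,\xi_p(p)=\ln\binom{2p}p-\ln\Big(1+\frac1p\Big)\le p\ln4-\frac12\ln(\pi p)-\ln\Big(1+\frac1p\Big).
\]
Comparing with the lower bound in \eqref{eq:x}, where we replace $2p+1$ by $2p$, gives \eqref{eq:gap}.

By Theorem \ref{thm:ratio}, it remains to bound $X(T_{n,p})=\ln R(T_{n,p})-\ln n$ for $p^2\le n\le p^2+2p$. Let $j\in\{p+1,p+2\}$. By \eqref{eq:step}, this sequence is convex for $p(j-1)\le n\le pj$, and its total increment on that interval is
\[
\sum_{i=2}^p\ln\frac{j+i-1}{j-i}\le p\,\xi_p(p)\le p\,x_p.
\]
It is thus at most $\oX(n)$ for $n\in\{p^2,p^2+p,p^2+2p\}$, and by convexity also in between.
\end{proof}

\subsection{Comparing columns with squares}

\begin{lemma}\label{lem:L}
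The function $L$ is increasing on $[4,\infty)$. Moreover, for $p\ge3$,
\begin{enumerate}
\item $y_{p-1}-tx_{p-1}\le y_p-tx_p$ for all $t\in[0,p/3]$;
\item $L_{p+1}\le p/3$, and $L_{p+1}\le p/6$ if $p\ge10$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p\le9$, both (a) and (b) are read from Table \ref{tab}. For $p\ge10$, Lemma \ref{lem:slopes} gives
\begin{gather*}
y_p-y_{p-1}\ge\ln\frac{2p+1}{2p-1}-\frac3{(2p-1)^2}\ge\frac1p-\frac1{p^2}\ge\frac{0.9}p,\\
x_p-x_{p-1}\le\frac{2\ln(2\pi)}{4p^2-1}+\frac2{(p-1)(2p-1)}\le\frac{2.1}{p^2},
\end{gather*}
which proves (a). It also gives $y_p/x_p\le(\ln p-0.32)/1.28\le p/6$.

If $z_p>0$, then $L$ increases on $[p^2,(p+1)^2]$ and stays strictly below $y_p/x_p$ there. The table shows that $z_p>0$ for $p\le9$. Now let $p\ge10$, and assume that $z_{p-1}>0$ and $L_p\le p/3$, as is the case for $p=10$. By (a), $z_p\ge y_{p-1}-L_px_{p-1}>0$, and so $L_{p+1}<y_p/x_p\le p/6$. The remaining claims follow by induction.
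\end{proof}

\begin{lemma}\label{lem:endpoints}
For $p\ge3$ the denominators of $\ell_p(2)$ and $\ell_p(p)$ are positive, and $\ell_p(2)<L_p$. Moreover $\ell_3(3)<L(12)$, and $\ell_p(p)<L_p$ for $p\ge4$.
\end{lemma}
\begin{proof}
Positivity follows from \eqref{eq:gap} and from $\xi_p(2)=\frac12\ln\frac{p+2}{p-1}<\frac12<x_p$. For $p\le9$ the inequalities are read from Table \ref{tab}, which gives $L(12)=(4Y_3+3Y_4)/(4X_3+3X_4)>0.747$. Let $p\ge10$ and $q=p+1/2$.

\emph{The case $h=2$.} We have $\eta_p(2)=\ln2-\frac12\ln(1+\frac3{2q})\ge\ln2-\frac3{4q}$ and $\xi_p(2)\le\frac3{2p}$. By Lemma \ref{lem:slopes}, $\ell_p(2)\le A/B$, where
\[
A=\ln p-1.079+\frac{1.3}p\le0.136\,p,\qquad B=\ln4-\frac{2.5}p\ge1.136.
\]
On the other hand, \eqref{eq:XY10} gives
\[
\frac{Y_p}{p^2}\ge A+0.192-\frac{1.3}p+\frac{2.9}{p^2}\ge A+0.091,\qquad\frac{X_p}{p^2}\le B+\frac{0.67}p.
\]
Since $0.091B>0.1>0.67A/p$, we obtain $L_p>A/B$.

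\emph{The case $h=p$.} We have $(p^2+i)(p^2+p+1-i)\ge p^3(p+1)$ for $1\le i\le p$, and $(2p)!/p!\le\sqrt2\,(4p/e)^p$ by Stirling's formula. Hence
\[
\eta_p(p)\ge\ln\frac{e\sqrt{p(p+1)}}4-\frac{\ln2}{2p}.
\]
By \eqref{eq:y}, $y_p-\eta_p(p)\le\frac{\ln2}{2p}+\frac1{p^2}<\frac{\ln5}{2p}$. With \eqref{eq:gap}, this gives $\ell_p(p)<1<L_{10}\le L_p$.
\end{proof}

\begin{lemma}\label{lem:concave}
Let $p\ge4$ and $t\in[0,p/3]$. Then $g(h)=\eta_p(h)-t\,\xi_p(h)$ is concave on $\{2,\ldots,p\}$.
\end{lemma}
\begin{proof}
On $[0,1]$, the function $s\mapsto\ln(p+s)$ lies above its chord, by at most $1/(8p^2)$. So
\[
\frac1h\sum_{i=1}^h\ln\Big(p+\frac ih\Big)=\ln p+\frac{h+1}{2h}\ln\Big(1+\frac1p\Big)+\varepsilon(h),\qquad0\le\varepsilon(h)\le\frac1{8p^2}.
\]
Up to an additive constant, we therefore have
\[
g(h)=\ln h+\frac{t+1/2}h\ln\Big(1+\frac1p\Big)+\varepsilon(h)+\frac1h\sum_{i=1}^hu(i),
\]
where $u(i)=-\ln(p+i)-t\ln\frac{p+i}{p+1-i}$.

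Let $3\le h\le p-1$. We bound $\nabla^2$ of the four terms in turn. The first gives at most $-1/h^2$. Since $(t+\frac12)\ln(1+\frac1p)\le\frac12$, the second gives at most $\frac1{h(h^2-1)}\le\frac3{8h^2}$. The third gives at most $1/(4p^2)$. Finally $i\mapsto\ln\frac{p+i}{p+1-i}$ is convex on $[1,p]$, so $\nabla^2u\le1/p^2$, and by Lemma \ref{lem:cesaro} the fourth gives at most $1/(3p^2)$. Altogether
\[
h^2\,\nabla^2g(h)\le-1+\tfrac38+\tfrac14+\tfrac13<0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:key}
Let $p\ge3$, let $n$ be an integer with $p^2<n\le(p+1)^2$, and let $t=L(n)$.
\begin{enumerate}
\item We have $n\,(L(n)-L(n-1))\ln4<1-t/p$.
\item If $2\le h\le p$ and $h(p+1)\le n$, then $\eta_p(h)-t\,\xi_p(h)>y_p-t\,x_p$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Since $L(n-1)\ge L_p$,
\[
n\,(L(n)-L(n-1))=\frac{n\,(y_p-L(n-1)x_p)}{\oX(n)}\le\frac{n\,z_p}{\oX(n)}.
\]
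Suppose that $p\le9$. Table \ref{tab} gives $x_p>X_p/p^2$, so $\oX(n)/n\ge X_p/p^2$, and the right-hand side is at most $p^2z_p/X_p<1/3$. This suffices, because $\frac13\ln4<\frac23\le1-t/p$ by Lemma \ref{lem:L}.

Suppose that $p\ge10$. Then $\oX(n)\ge1.16\,n$, because $X_{10}>116$ and all later slopes exceed $1.28$. The inequality $\ell_p(2)<L_p$ gives $z_p<\eta_p(2)-L_p\xi_p(2)<\ln2$. This suffices, because $(\ln2)(\ln4)/1.16<0.83<\frac56\le1-t/p$.

(b) For $h\in\{2,p\}$ the claim is equivalent to $t>\ell_p(h)$. If $p=3$, it follows from Lemma \ref{lem:endpoints} and the monotonicity of $L$, since $h=3$ forces $n\ge12$. If $p\ge4$, then $t>L_p$ exceeds both $\ell_p(2)$ and $\ell_p(p)$. The inequality therefore holds at $h=2$ and at $h=p$, and Lemma \ref{lem:concave} extends it to the values in between.
\end{proof}

\section{Optimal bounds on virtual degrees}\label{s:main}

\subsection{Proof of Theorem \ref{thm:squares}}

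We must show that $Y(\lambda)\ge L(n)X(\lambda)$. Rows, columns and squares clearly give equality, so the task is to prove a strict inequality for all other diagrams. We begin with small sizes.

\begin{lemma}\label{lem:small}
Theorem \ref{thm:squares} holds for $n\in\{7,8,9\}$. For $n\le6$, every $\lambda\vdash n$ satisfies $D(\lambda)\le d_\lambda^3$.
\end{lemma}
\begin{proof}
Both claims are clear for hooks, where $X(\lambda)=0$, and $[3^3]$ is a square. There remain the diagrams of diagonal length $2$.

For $n\le6$ these are, up to conjugation, $[2,2]$, $[3,2]$, $[4,2]$, $[3,3]$ and $[3,2,1]$. The pairs $(D(\lambda),d_\lambda)$ are $(6,2)$, $(12,5)$, $(20,9)$, $(60,5)$ and $(30,16)$.

For $n=7,8,9$, Proposition \ref{prop:durfee} and \eqref{eq:step} bound $D(\lambda)/d_\lambda$ by $60/7$, $30$ and $20$ respectively. Moreover $\lambda$ or $\lambda'$ contains one of $[5,2]$, $[4,3]$, $[4,2,1]$ and $[3,3,1]$, whose dimensions are $14$, $14$, $35$ and $21$. As $L(n)\le L_3<0.7$, we get $Y(\lambda)\ge\ln14>0.7\ln30\ge L(n)X(\lambda)$.
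\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squares}]
We use strong induction on $n$, starting from Lemma \ref{lem:small}. Let $n\ge10$, let $p\ge3$ satisfy $p^2<n\le(p+1)^2$, and set $t=L(n)$. By Lemma \ref{lem:L}, $t\le p/3$.

Let $\lambda\vdash n$ be neither a row, a column nor a square. After conjugating, we may assume that $j:=\lambda_1\ge\lambda_1'$. Let $h$ be the height of the last column. Then $hj\le n\le j^2$, so $j\ge p+1$. Also $h\le p$, since otherwise $\lambda$ would be the square $[(p+1)^{p+1}]$.

Let $\mu\vdash m=n-h$ be obtained by deleting the last column. As $m\ge p^2-p+1$, we have $m\ge7$ and $m>(p-1)^2$. The induction hypothesis $Y(\mu)\ge L(m)X(\mu)$ gives
\[
Y(\lambda)-tX(\lambda)\ge G-(t-L(m))X(\mu),\quad\text{where }G=Y(\lambda)-Y(\mu)-t\,(X(\lambda)-X(\mu)).
\]
It is therefore enough to prove that
\begin{equation}\label{eq:goal}
G>(t-L(m))X(\mu).
\end{equation}
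Note that $t>L(m)$. By Lemma \ref{lem:column},
\begin{equation}\label{eq:G}
G\ge\sum_{i=1}^h\ln\frac{m+i}{j+i-1}+t\ln\frac{m+h}m-t\sum_{i=1}^h\ln\frac{j+i-1}{j-i}.
\end{equation}

\medskip\noindent\fbox{$h=1$}\quad
Here $j<n$, and
\[
\ln\frac j{j-1}-\ln\frac n{n-1}=\int_j^n\frac{ds}{s(s-1)}\le\frac1p\ln\frac nj.
\]
Hence \eqref{eq:G} gives
\[
G\ge\Big(1-\frac tp\Big)\ln\frac nj\ge\Big(1-\frac tp\Big)\frac{n-j}n.
\]
Since $m-\mu_1=n-j$, Proposition \ref{prop:level} gives $X(\mu)\le(n-j)\ln4$. Now \eqref{eq:goal} follows from Proposition \ref{prop:key} (a).

\medskip\noindent\fbox{$2\le h\le p$}\quad
The right-hand side of \eqref{eq:G} depends on $m$ only through $\sum_{i=1}^h\psi(m+i)$, where $\psi(s)=\ln s+t\ln\frac s{s-1}$. This function increases on $[t+1,\infty)$. As $m\ge h(j-1)\ge t$, we may replace $m$ by $h(j-1)$. The middle term of \eqref{eq:G} then cancels the term $i=1$ of the last sum, and
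\[
G\ge\sum_{i=1}^h\ln\frac{h(j-1)+i}{j-1+i}-t\sum_{i=2}^h\ln\frac{j+i-1}{j-i}.
\]
This bound increases with $j$, so we may replace $j$ by $p+1$. Since $h(p+1)\le hj\le n$, Proposition \ref{prop:key} (b) yields
\[
G\ge h\,(\eta_p(h)-t\,\xi_p(h))>h\,(y_p-t\,x_p).
\]
On the other hand, Lemma \ref{lem:Xbar} and the identity $\oY(n)=t\oX(n)$ give
\[
(t-L(m))X(\mu)\le(t-L(m))\oX(m)=(\oY-t\oX)(n)-(\oY-t\oX)(m).
\]
On $[m,n]\subset[(p-1)^2,(p+1)^2]$, the slope of $\oY-t\oX$ is at most $y_p-t\,x_p$, by Lemma \ref{lem:L} (a). So the last difference is at most $h\,(y_p-t\,x_p)$. This proves \eqref{eq:goal} and completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:best}}

\begin{proof}[Proof of Theorem \ref{thm:best}]
Rows and columns give equality, so assume that $d_\lambda>1$. For $n\le6$ the inequality is strict by Lemma \ref{lem:small}, because $C_*/\ln n>2$.

For $n\ge7$, consider $F(s)=\oX(s)\ln s-C_*\oY(s)$. For $p\ge2$ we have $F(p^2)=(C_p-C_*)Y_p$. By Lemma \ref{lem:Cp}, this is zero for $p=8$ and negative otherwise. Between $p^2$ and $(p+1)^2$,
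\[
F''(s)=\frac{2s\,x_p-\oX(s)}{s^2}>0,
\]
since $x_p>\ln2$ and $\oX(s)\le s\ln4$. Hence $F(n)\le0$, that is, $1/L(n)\le C_*/\ln n$, with equality only for $n=64$. Theorem \ref{thm:squares} now gives the bound and its cases of equality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:asympt} and sharpness of the bound}

\begin{proof}[Proof of Theorem \ref{thm:asympt}]
For $n=6$, \eqref{eq:asympt} follows from Lemma \ref{lem:small}, as $0<\ln6-\kappa<1$. Let $n\ge7$ and $p=\lfloor\sqrt n\rfloor$. The function $s\mapsto\phi(\sqrt s)=\frac s2(\ln s-\kappa)$ is convex, so Lemma \ref{lem:XY} gives
\[
\oY(n)\ge\frac n2(\ln n-\kappa)\qquad\text{and}\qquad\oX(n)\le n\ln4-p\ln(2\pi).
\]
By Theorem \ref{thm:squares},
\[
\theta_n\le\frac{\oX(n)}{\oY(n)}\le\frac{4\ln2}{\ln n-\kappa}\left(1-\frac{p\ln(2\pi)}{n\ln4}\right).
\]
This proves \eqref{eq:asympt} and the upper bound in \eqref{eq:theta}.

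For the lower bound, consider $T_n$. It is obtained from $[p^p]$ by adding at most two columns. By \eqref{eq:step}, a column of height $k$ multiplies $R$ by at least $1/\binom pk\ge2^{-p}$. Adding a box multiplies the dimension by at most $n$, since it does not decrease $H$. By Lemma \ref{lem:XY},
\begin{gather*}
X(T_n)\ge X_p-O(p)=n\ln4-O(\sqrt n),\\
Y(T_n)\le Y_p+2p\ln n=\frac n2(\ln n-\kappa)+O(\sqrt n\ln n).
\end{gather*}
Therefore
\[
\theta_n\ge\frac{X(T_n)}{Y(T_n)}\ge\frac{4\ln2}{\ln n-\kappa}\left(1-O\left(n^{-1/2}\right)\right).\qedhere
\]
\end{proof}

\end{document}
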